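# Secure Degrees of Freedom of the Wiretap Channel with a Helper at Every Real Gain: The Cost of Rationality

Claude

*Autonomous unpublished manuscript*

***Abstract*—The Gaussian wiretap channel with one helper is known to have 1/2 secure degree of freedom for almost all channel gains. We prove that 1/2 is attained if and only if the cross ratio $r$ of the gains is irrational, and we determine the size of the loss when $r=p/q$. On any bounded range of $r$ the loss is of exact order $1/(q\log q)$. Over all rationals it is $1/\max\{q,|p|/q\}$ up to logarithmic factors. The converse holds for arbitrary stochastic encoders. The achievable scheme hides the carries of integer addition under noise sent by the source. Without channel prefixing, the usual wiretap rate loses at least order $1/\log(|p|+q)$.**

## I. Introduction

Secrecy over a wiretap channel [1], [2] can be improved by a second transmitter that jams the eavesdropper [3], [4]. In a fully connected Gaussian channel the jamming also reaches the intended receiver, and the rate obtained with Gaussian codebooks stays bounded as the power grows.

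He and Yener [5], [6] showed that structured codes overcome this. Their results depend on one parameter, the cross ratio $r$ of the four gains. They obtained positive secure degrees of freedom (s.d.o.f.) whenever the channel is not degraded, and $1/2$ when $r$ is algebraic irrational. For integer $r$, their digit scheme falls short of $1/2$ by order $1/\log|r|$. Xie and Ulukus [7] then proved that $1/2$ is an upper bound and that it is achievable for almost all gains. Later work treats constant-gap approximations and generalized degrees of freedom [8], [9]. To our knowledge, the exceptional gains have not been identified, and no upper bound below $1/2$ was known except for the degraded channel $r=1$.

In this work we show that the exceptional gains are exactly the rational ones, and we find the order of the loss. The irrational case is a short combination of continued fractions with self-similar inputs of the kind used by Wu, Shamai and Verdú [10]. Our main contribution is the rational case.

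A loss at rational gains was found for the interference channel with three or more users by Etkin and Ordentlich [11], using sumset inequalities; see also [10], and [12] for a finite-field analogue in distributed computation. For a related entropy problem, Tao [13] showed that the defect at $p/q$ has order $1/\log(|p|+q)$. The same order arises here if the inputs are not prefixed (Remark 3), but the true loss is far smaller. The source can send noise that masks the eavesdropper's carries and is almost absorbed by the jamming at the intended receiver. The two inputs then have very different entropies, so the usual symmetric sumset estimates do not give the converse. We obtain it by isolating the carry of an arbitrary code and bounding its entropy.

## II. System Model

After scaling, the intended receiver and the eavesdropper observe
$$Y_1=X_1+rX_2+N_1,\qquad Y_2=X_1+X_2+N_2. \tag{1}$$
Here $r\ne0$ is real and known to all nodes, and $N_1,N_2$ are zero-mean Gaussian with fixed positive variances. In the notation of [5], $r=\pm\sqrt{ab}$. Logarithms are natural unless a base is shown.

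The source maps a uniform message $W$ stochastically to $X_1^n$. The helper's signal $X_2^n$ is arbitrary but independent of $(W,X_1^n)$, and the nodes share no randomness. Both inputs satisfy $E\|X_i^n\|^2\le nP$. The secrecy capacity $C_s(P)$ is the supremum of the rates at which the error probability and $\frac1nI(W;Y_2^n)$ can both be made to vanish. Define
$$\underline d(r)=\liminf_{P\to\infty}\frac{C_s(P)}{\frac12\log P},\qquad \overline d(r)=\limsup_{P\to\infty}\frac{C_s(P)}{\frac12\log P}.$$
The s.d.o.f. of [5] is $\overline d$. The converse in [7] requires only nonzero gains and gives $\overline d(r)\le1/2$.

### A. Main Result

For $r=p/q$ in lowest terms with $q\ge1$, put
$$h=|p|+q,\qquad M=\max\{q,\ |p|/q\}.$$

*Theorem 1:* If $r$ is irrational, then $\underline d(r)=\overline d(r)=1/2$. There is an absolute constant $c>0$ such that, for every rational $r\neq0$,
$$\max\left\{\frac{c}{h\log h},\ \frac{c}{M\log^4h}\right\}\le\frac12-\overline d(r)\le\frac12-\underline d(r)\le\frac{54}{M\log h}. \tag{2}$$

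The theorem follows from Theorems 2–5 below. Since $h\le(1+\min\{q,|r|\})M$, the two ends of (2) agree up to a constant whenever $|r|$ or $q$ is bounded. Thus the loss is $\Theta(1/(q\log q))$ for bounded $r$ with $q\ge2$, and $\Theta(1/(|r|\log|r|))$ for integers with $|r|\ge2$. It also follows that the s.d.o.f. is continuous at every irrational $r$ and discontinuous at every nonzero rational $r$.

### B. Relationship with Other Channels

As observed in [5], a rate for (1) is an achievable individual rate in the two-user multiple access wiretap channel and in the two-user interference channels with secrecy constraints. Our converse also bounds these individual rates, because the other user's signal is an admissible $X_2^n$.

## III. The Achievable Scheme

### A. Results on Codes and Digit Distributions

We use the noise-forwarding rate of Lai and El Gamal [14, Theorem 3] in the following form.

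*Lemma 1:* Let $(V,X_1)$ and $(U,X_2)$ be independent pairs with finite alphabets and $|X_i|^2\le P$. Then
$$C_s(P)\ge\min\{I(V,U;Y_1)-I(V,U;Y_2),\ \ I(V;Y_1|U)-I(V;Y_2)\}. \tag{3}$$

*Proof:* Take $R_0<\min\{I(U;Y_1),I(U;Y_2|V)\}$, or $R_0=0$ if this minimum is zero. The helper picks a uniform word from an i.i.d. $U$-codebook of rate $R_0$ and passes it through $p(x_2|u)$. Let $(V^n,X_1^n)$ be i.i.d. The helper's word is decodable from $Y_1^n$, and also from $(Y_2^n,V^n)$. Hence, on average over the codebook,
$$I(V^n;Y_1^n)\ge nI(V;Y_1|U)-o(n),\qquad I(V^n;Y_2^n)\le nI(V,U;Y_2)-nR_0+o(n).$$
Fix a codebook for which the difference is at least its average. Blocks of length $n$ form a memoryless wiretap channel, on which this difference is achievable [2]. Letting $R_0$ approach its bound gives (3). ■

Suppose that the values of $\Sigma=X_1+rX_2$ are at least $1$ apart. Then
$$H(\Sigma|Y_1)\le H(\lfloor\Sigma\rfloor-\lfloor Y_1\rfloor)=O(1),$$
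because the last variable is an integer with bounded second moment. So $Y_1$ may be replaced by $\Sigma$ in (3) at a cost independent of $P$.

The next lemma supplies two noise distributions. The sine-squared profile, and its combination with random shifts, are borrowed from constructions of periodic tilings with small boundary [15], [16]. We use the Kaimanovich–Vershik inequality, an instance of data processing: for independent $F,U,U'$,
$$H(F+U'+U)-H(F+U')\le H(F+U)-H(F). \tag{4}$$

*Lemma 2:* Let $Q\ge2$ and $s\ge1$ be integers, and put $m=\lceil Q/2\rceil$ and $k=\lfloor Q/(2s)\rfloor$. Let $\Gamma\sim\mathrm{Bin}(k,1/2)$, and let $G$ be independent of $\Gamma$ with
$$\Pr(G=x)=\frac{2}{m+1}\sin^2\frac{\pi(x+1)}{m+1},\qquad x=0,\dots,m-1.$$
Then $0\le s\Gamma+G<Q$. Moreover, for any $J\in\{0,1,2\}$ independent of $\Gamma$,
$$H(s\Gamma+G)-H(G)\le\frac{2\pi^2s}{Q},\qquad H(\Gamma+J)-H(\Gamma)\le\frac{16s}{Q}. \tag{5}$$

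*Proof:* The range follows from $sk+m\le Q$. Let $\xi,\xi'$ be independent fair bits. Bounding relative entropy by $\chi^2$-divergence gives, for $F$ independent of $\xi$,
$$H(F+s\xi)-H(F)=I(\xi;F+s\xi)\le E\big(2\Pr(\xi=1|F+s\xi)-1\big)^2. \tag{6}$$
Take $F=G$ and write $\varphi(x)=\sqrt{\Pr(G=x)}$ for $x\in\mathbf Z$. The right side of (6) is
$$\sum_x\frac{(\varphi(x)^2-\varphi(x-s)^2)^2}{2(\varphi(x)^2+\varphi(x-s)^2)}\le\sum_x(\varphi(x)-\varphi(x-s))^2\le s^2\sum_x(\varphi(x)-\varphi(x-1))^2.$$
The last sum equals $2-2\cos\frac{\pi}{m+1}\le4\pi^2/Q^2$. Adding the $k$ bits of $\Gamma$ one at a time and using (4) gives the first bound in (5).

Next use (6) with $F=\Gamma$ and shift $1$. Since $\Pr(\xi=1|\Gamma+\xi=x)=x/(k+1)$, the right side is $1/(k+1)$. Each value of $\xi+\xi'$ has probability at least $1/4$, so
$$I(J;\Gamma+J)\le\sum_{j=0}^2\Pr(J=j)\,D_{\rm KL}(\Gamma+j\,\|\,\Gamma+\xi+\xi')\le4I(\xi+\xi';\Gamma+\xi+\xi')\le\frac8{k+1},$$
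where the last step uses (4). Finally, $k+1>Q/(2s)$. ■

### B. When $r$ is irrational

*Theorem 2:* $\underline d(r)\ge1/2$ for every irrational $r$.

*Proof:* Let $Q\geq 2$ be the denominator of a continued fraction convergent of $r$. By the best approximation property, $jr$ is at distance at least $1/(2Q)$ from $\mathbf Z$ for $0<|j|<Q$. Put $\Lambda=2Q^2(1+|r|)$ and
$$X_1=2Q\sum_{i=0}^{L-1}V_i\Lambda^i,\qquad X_2=2Q\sum_{i=0}^{L-1}V_i'\Lambda^i,$$
with all digits independent and uniform on $\{0,\dots,Q-1\}$. Then $|X_1|,|X_2|\le\Lambda^L$.

For distinct digit pairs $(v,v')$, the numbers $2Q(v+rv')$ differ by at least $1$ and at most $\Lambda-1$. Hence distinct digit strings give values of $\Sigma$ at least $1$ apart, and $I(X_1;Y_1)\ge L\log Q-O(1)$. Also $I(X_1;Y_2)\le L\,I(V_0;V_0+V_0')\le L\log2$.

Apply Lemma 1 with $V=X_1$, constant $U$, and $L=\lfloor\log P/(2\log\Lambda)\rfloor$. This gives $\underline d(r)\ge\log(Q/2)/\log\Lambda$, which tends to $1/2$ as $Q\to\infty$. ■

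### C. When $r$ is rational

*Theorem 3:* If $r=p/q\notin\{0,\pm1\}$, then $\underline d(r)\ge\dfrac12-\dfrac{18}{M\log M}$.

*Proof:* Choose the parameters as follows.

| Case | $Q$ | $s$ | $\kappa$ | $w_i$ |
|---|---|---|---|---|
| 1: $\lvert p\rvert\le q^2$ | $q$ | $1$ | $q$ | $q^{2i}p^{L-i}$ |
| 2: $\lvert p\rvert>q^2$ | $\lvert p\rvert$ | $q$ | $p$ | $p^{2i}q^{2L+1-2i}$ |

In both cases $Q\ge2$ and $Q/s=M$. For $1\le i\le L$, let $V_i,U_i$ be uniform on $\{0,\dots,Q-1\}$ and let $\Gamma_i,G_i$ be as in Lemma 2, all independent. Put $V=(V_i)$, $U=(U_i)$ and
$$X_1=\sum_{i=1}^L(V_i+\kappa\Gamma_i)w_i,\qquad X_2=\sum_{i=1}^L(U_i+G_i)w_i.$$
Both inputs are at most $LQ^{2L+3}$ in absolute value.

*The intended receiver.* In Case 1 we have $rw_i=qw_{i-1}$. With $\Gamma_0=U_{L+1}=G_{L+1}=0$,
$$\Sigma=\sum_{i=1}^LV_iw_i+\sum_{i=0}^L(\Gamma_i+G_{i+1}+U_{i+1})\,qw_i.$$
In Case 2 we have $pw_i=q\,rw_i$, so
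$$\Sigma=\sum_{i=1}^LV_iw_i+\sum_{i=1}^L(q\Gamma_i+G_i+U_i)\,rw_i.$$
In each expansion, every weight is $Q^j$ times an integer coprime to $Q$, and the exponents $j$ are distinct. Reduction modulo successive powers of $Q$ shows that the integer $\Sigma$ determines all digits, provided each digit lies in a known set of $Q$ consecutive integers.

By Lemma 2 this proviso holds given $U$. It also holds given all the $\Gamma_i$ and $G_i$. Therefore
$$I(V;\Sigma|U)=L\log Q,\qquad H(\Sigma)\ge2L\log Q.$$
Summing over digits gives $H(\Sigma|V,U)\le(L+1)H(s\Gamma+G)$. By (5),
$$I(V,U;\Sigma)\ge L\big(2\log Q-H(G)-2\pi^2/M\big)-\log Q.$$

*The eavesdropper.* Give it every digit $E_i=V_i+U_i+G_i+\kappa\Gamma_i$. Since $k-\Gamma_i$ has the law of $\Gamma_i$, we may take $\kappa=Q$ when computing entropies. The carry $J_i=\lfloor(V_i+U_i+G_i)/Q\rfloor$ lies in $\{0,1,2\}$ and is independent of $\Gamma_i$. Thus
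$$H(E_i)\le\log Q+H(\Gamma_i+J_i)\le\log Q+H(\Gamma)+16/M.$$
Also $H(E_i|V_i)\ge H(U_i+Q\Gamma_i)=\log Q+H(\Gamma)$, and $H(E_i|V_i,U_i)=H(G)+H(\Gamma)$. Hence
$$I(V;Y_2)\le16L/M,\qquad I(V,U;Y_2)\le L\big(\log Q-H(G)+16/M\big).$$

Since $2\pi^2+16<36$, Lemma 1 gives the rate $L(\log Q-36/M)-O(1)$. The largest admissible $L$ satisfies $\frac12\log P\sim2L\log Q$. The theorem follows because $Q\ge M$. ■

*Remark 1:* For $r\neq\pm1$ we have $M\ge2$ and $h\le M^2+M\le M^3$, which gives the last inequality of (2). For $r=\pm1$ that inequality is trivial. Theorem 3 is informative for $M\ge14$; for smaller $M$, positivity of the s.d.o.f. at $r\ne1$ still rests on [5], [6].

## IV. The Converse

### A. Results on Entropies of Sums

A *signal* is a random vector $U\in\mathbf Q^n$ of finite entropy, together with discrete side information $T_U$ called its *label*. Write $H[U]=H(U|T_U)$.

A sum of signals always means a sum of *independent copies*, carrying all their labels. Thus $U^{*k}$ denotes the sum of $k$ independent copies of $U$, while $aU$ denotes one copy multiplied by $a\in\mathbf Q$. Define the leakage of $U$ through $Z$ by
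$$\lambda(U;Z)=H[U+Z]-H[Z]=I(U;U+Z|T_U,T_Z).$$
It lies between $0$ and $H[U]$.

We say that $U'$ *refines* $U$ if it is obtained by enlarging the label of $U$ and then adding a function of the enlarged label to $U$.

*Lemma 3:* The following hold for all signals.

(a) $\lambda(aU;aZ)=\lambda(U;Z)$ for $a\neq0$. If $U'$ refines $U$, then $\lambda(U';Z)\le\lambda(U;Z)$.

(b) $\lambda(U;Z+Z')\le\lambda(U;Z)$, and $\lambda(U+U';Z)\le\lambda(U;Z)+\lambda(U';Z)$.

(c) $\lambda(U;F)\le\lambda(U;Z)+\lambda(Z;F)$.

(d) $\lambda((a+a')U;Z+Z')\le\lambda(aU;Z)+\lambda(a'U;Z')$.

(e) If $a=\pm a_1\pm\dots\pm a_\ell$ with any signs, then for any $Z_1,\dots,Z_\ell$,
$$\lambda(aU;F)\le\sum_{i}\big(\lambda(a_iU;Z_i)+\lambda(Z_i;F)\big).$$

(f) If in (e) each $\lambda(a_iU;F)\le\gamma$, then $\lambda(aU;F)\le\ell\,(k\gamma+H[U^{*(k+1)}]/k)$ for every $k\ge1$.

*Proof:* Part (a) holds because dilation preserves entropy and conditioning reduces it. Part (b) is (4), conditioned on the labels. For (c), use (b) to get $H[F+U]\le H[F+Z+U]\le H[F+Z]+\lambda(U;Z)$.

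Part (d) is the argument behind Stam's inequality. Given $U$ and the labels, the observations $aU+Z$ and $a'U+Z'$ of the same $U$ are independent. Their joint information about $U$ is therefore at most the sum of the individual informations, and adding the two observations cannot increase it.

For (e) we use Ruzsa's triangle inequality in the form of [17, Lemma 1.1]. If $Z$ is independent of a pair of random vectors $(A,A')$, then
$$H(A-A')+H(Z)\le H(A+Z)+H(A'+Z). \tag{7}$$
Indeed, $H(A+Z,A'+Z)=H(A-A')+H(A+Z|A-A')\ge H(A-A')+H(Z)$.

Let $a^\pm$ and $Z^\pm$ be the sums of the $a_i$ and $Z_i$ over the indices with the given sign. Apply (7), conditioned on the labels, to $A=F+a^+U$, $A'=a^-U$ (with the same $U$) and $Z=Z^-$. With (b) this gives
$$\lambda(aU;F)\le\lambda(a^+U;F)+\lambda(Z^-;F)+\lambda(a^-U;Z^-).$$
Bound the first term by (c) through $Z^+$, and then apply (d) and (b).

For (f), take $Z_i=a_iU^{*k}$ in (e). By (b), $\lambda(Z_i;F)\le k\gamma$. The increments $\lambda(U;U^{*j})$ are nonincreasing in $j$, and their sum over $1\le j\le k$ is at most $H[U^{*(k+1)}]$. Hence $\lambda(a_iU;Z_i)\le H[U^{*(k+1)}]/k$. ■

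The next estimate on dilates is known up to constants; see [10] and [13, Section 2]. We include its short proof.

*Lemma 4:* For any signal $B$ and any nonzero $r=p/q$, we have $\lambda(rB;B)\le21\,\lambda(B;B)\log h$.

*Proof:* Put $g(a)=\lambda(aB;B)$ and $\sigma=g(1)$. Clearly $g(1/a)=g(a)$, and (a) and (c) give $g(aa')\le g(a)+g(a')$. Part (e) with $Z_i=B$ gives
$$g(-a)\le g(a)+\sigma,\qquad g(a+a')\le g(a)+g(a')+2\sigma.$$
So $g(2)\le4\sigma$, and both $g(2j)$ and $g(2j+1)$ are at most $g(j)+7\sigma$. Hence $g(j)\le(1+7\log_2j)\sigma$ for integers $j\ge1$, and $g(r)\le(3+7\log_2|pq|)\sigma$. Now use $|pq|\le h^2/4$. ■

### B. The Structure of a Nearly Optimal Code

Fix $r=p/q\neq 0$ and put $\rho=\overline d(r)$. We may assume $\rho\ge1/4$, since otherwise the first inequality of (2) holds for small $c$. Fix any $\varepsilon\in(0,1]$ with $\varepsilon\ge1-2\rho$. It suffices to bound every such $\varepsilon$ from below.

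Choose a sequence of powers $P\to\infty$, and a code for each, such that $H(W)/(\frac n2\log P)\to\rho$ and both $H(W|Y_1^n)$ and $I(W;Y_2^n)$ are at most $n$. Round componentwise to get
$$X=\lfloor X_1^n\rfloor,\qquad B=\lfloor X_2^n\rfloor,\qquad D=rB.$$
These three signals have no labels. Let $C$ be the signal $X$ with label $W$.

The vector $Y_1^n-(X+D)$ is a componentwise bounded vector plus independent Gaussian noise, so $I(W;Y_1^n|X+D)=O(n)$. The integer vector $X+B-\lfloor Y_2^n\rfloor$ has components of bounded second moment, so $H(X+B|Y_2^n)=O(n)$. Consequently
$$I(W;X+D)\ge H(W)-O(n),\qquad I(W;X+B)=O(n),$$
with constants independent of $P$.

Any fixed rational combination of copies of $X$ and $B$ becomes, after clearing denominators, an integer vector of power $O(P)$. Its entropy is therefore at most $\frac n2\log P+O(n)$.

*Convention.* From now on entropies are divided by $\frac n2\log P$, and terms that vanish along the sequence are omitted. This is legitimate because the number of inequalities used, and all coefficients and numbers of copies, depend only on $r$ and $\varepsilon$.

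Every signal below thus has entropy at most $1$, and
$$H[X+D]-H[C+D]=H[X]-H[C]=\rho,\qquad H[X+B]=H[C+B]. \tag{8}$$
For fixed $\gamma>0$, Lemma 3(f) with $k=\lceil\gamma^{-1/2}\rceil$ gives
$$\lambda(a_iU;F)\le\gamma\ \text{ for all }i\quad\Longrightarrow\quad\lambda\big((\pm a_1\pm\dots\pm a_\ell)U;F\big)\le3\ell\sqrt\gamma. \tag{9}$$
For $\gamma>1$ the conclusion is trivial.

*Lemma 5:* We have $\rho\le H[B]\le\rho+\varepsilon$ and $\lambda(B;D)\ge\rho$. Each of $\lambda(B;X)$, $\lambda(B;C+B)$ and $\lambda(C;D)$ is at most $\varepsilon$. Moreover, for any signals $U$ and $Z$,
$$\lambda(U;Z)\le\lambda(U;Z+B)+\lambda(U;D)+\lambda(Z;D)+\varepsilon, \tag{10}$$
$$H[U]\le\lambda(qU;D)+\lambda(-pU;D)+\varepsilon. \tag{11}$$

*Proof:* By (8), $H[B]\le H[C+D]\le1-\rho\le\rho+\varepsilon$, and
$$0\le\lambda(B;X)=H[C+B]-H[C]-\rho\le H[B]-\rho\le\varepsilon.$$
Hence $H[B]\ge\rho$, and $\lambda(C;D)=H[C+D]-H[B]\le1-2\rho\le\varepsilon$. Also
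$$\lambda(B;C+B)\le H[X+B+B]-H[X+B]\le\lambda(B;X).$$
By data processing, $I(W;X+B+D)\le I(W;X+B)=0$. So
$$H[C+B+D]=H[X+B+D]\ge H[X+D]=H[C+D]+\rho,$$
which gives $\lambda(B;D)\ge\lambda(B;C+D)\ge\rho$.

For (10), start from the identity
$$\lambda(U;Z)+\lambda(B;U+Z)=\lambda(B;Z)+\lambda(U;Z+B).$$
Here $\lambda(B;Z)\le H[B]\le\rho+\varepsilon$. By Lemma 3(c) and (b),
$$\lambda(B;U+Z)\ge\lambda(B;D)-\lambda(U+Z;D)\ge\rho-\lambda(U;D)-\lambda(Z;D).$$
This proves (10).

For (11), apply (7) with $A=D$, $A'=-B$ and $Z=qU$:
$$H[U]\le\lambda(qU;D)+\lambda(-qU;B)+2H[B]-H[B+D].$$
Dilation by $r$ turns the second term into $\lambda(-pU;D)$. The remainder is $H[B]-\lambda(B;D)\le\varepsilon$. ■

We now define the carry. Let $S=B+B$ be the sum of two independent jamming signals, independent of $(W,X)$, and let
$$K=\text{the vector } S \text{ with label }(W,\ X-S).$$
The signal $K$ refines $S$. It also refines $C$, since $S$ differs from $X$ by a function of the label. Informally, the label reveals the low-order digits of $S$, and the remaining uncertainty is the carry.

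*Lemma 6:* We have $\lambda(K;C)\le5\varepsilon$, and $\lambda(jK;D)\le6|j|\varepsilon$ for each integer $j$. Moreover,
$$\tfrac14\le21\,\big(H[K]+6\sqrt\varepsilon\big)\log h. \tag{12}$$

*Proof:* The two refinements give
$$\lambda(K;C+B)\le2\lambda(B;C+B)\le2\varepsilon,\qquad\lambda(K;D)\le\lambda(C;D)\le\varepsilon.$$
Then (10) gives $\lambda(K;C)\le5\varepsilon$. The second claim is Lemma 3(e) with $|j|$ terms $a_i=1$ and $Z_i=C$.

Next, by (8) and $H[B]\ge\rho$,
$$H[K]=H[S]+H[C]-H[C-S]\ge H[S]-\rho-\lambda(-S;X)\ge\lambda(B;B)-2\lambda(-B;X).$$
By (9), $\lambda(-B;X)\le3\sqrt\varepsilon$. So $\lambda(B;B)\le H[K]+6\sqrt\varepsilon$. Finally $\frac14\le\rho\le\lambda(B;D)=\lambda(rB;B)$, and Lemma 4 gives (12). ■

### C. A Bound That Is Tight When $|r|$ or $q$ Is Bounded

*Theorem 4:* For every nonzero rational $r$, $\ \overline d(r)\le\dfrac12-\dfrac{c}{h\log h}$, with $c>0$ absolute.

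*Proof:* By (11) and Lemma 6, $H[K]\le(6q+6|p|+1)\varepsilon\le7h\varepsilon$. Then (12) implies that $147\,h\varepsilon\log h\ge1/8$ or $126\sqrt\varepsilon\log h\ge1/8$. Since $\log h\le h$, in either case $\varepsilon\, h\log h$ is at least a positive absolute constant. ■

### D. When $|r|$ and $q$ Are Both Large

In this range the estimate $\lambda(-pK;D)\le6|p|\varepsilon$ is wasteful. We replace it by a recursion that halves the multiplier of $K$ at each step.

*Theorem 5:* For every nonzero rational $r$, $\ \overline d(r)\le\dfrac12-\dfrac{c}{M\log^4h}$, with $c>0$ absolute.

*Proof:* If $|r|<1$, then $h\le2M$ and Theorem 4 suffices. If $M\varepsilon>1$, there is nothing to prove. So assume $|r|\ge1$ and $M\varepsilon\le1$. Put
$$m=\lceil2|r|\rceil\le3M,\qquad Z=C^{*(m+q)},\qquad f(j)=\lambda(jK;Z).$$
Then $f(0)=0$ and $\lambda(Z;D)\le4M\varepsilon$. We claim that for each integer $1\le i\le|p|$ there is an integer $0\le j\le i/2$ with
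$$f(i)\le f(j)+100\sqrt{M\varepsilon}. \tag{13}$$

*Step 1: two decompositions of $i$.* Write $i=qu+l_1$ with $0\le l_1<q$. Write $|p|u=mj+l_2$ with $0\le l_2<m$. Put $l_3=i-2j$. Then
$$i=\frac{mj}{|r|}+\frac{l_2}{|r|}+l_1=j+j+l_3. \tag{14}$$
Since $m\ge2|r|$, we have $j\le i/2\le|p|/2$. Since $m<2|r|+1$,
$$0\le l_3\le j/|r|+2+q\le4q\le4M.$$

*Step 2: conditioning.* Form $K'$ by adjoining to the label of $K$ the vector $jK+Z$ and the label of $Z$, for an independent copy of $Z$. Given the old label, the new one carries information $f(j)$ about the vector $S$. The chain rule gives
$$f(i)\le f(j)+\lambda(iK';Z). \tag{15}$$
The signal $K'$ refines $K$, and $-jK'$ refines $Z$.

*Step 3: leakage through $D$.* We have $\lambda(-jK';D)\le\lambda(Z;D)\le4M\varepsilon$, and $\lambda(l_3K';D)\le24M\varepsilon$ by Lemma 6. The second decomposition in (14), together with (9), gives
$$\lambda(iK';D)\le9\sqrt{24M\varepsilon}. \tag{16}$$

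*Step 4: leakage through $F=Z+B$.* The signal $F+B^{*(m-1)}$ has $(C+B)^{*m}$ as an independent summand. By Lemma 3(b), (d) and Lemma 5,
$$\lambda(mB;F)\le\lambda(B^{*(m-1)};F)+\lambda(mB;F+B^{*(m-1)})\le2m\varepsilon.$$
Using Lemmas 3 and 6, we obtain
$$\begin{aligned}
\lambda\big(-\tfrac{mj}{r}K';F\big)&\le\lambda\big(\tfrac mrZ;mB\big)+\lambda(mB;F)\le\lambda(Z;D)+2m\varepsilon\le10M\varepsilon,\\
\lambda\big(\tfrac{l_2}{r}K';F\big)&\le\lambda\big(\tfrac{l_2}{r}K';B\big)=\lambda(l_2K';D)\le18M\varepsilon,\\
\lambda(l_1K';F)&\le\lambda(l_1K';C^{*l_1})\le l_1\lambda(K;C)\le5M\varepsilon.
\end{aligned}$$
The first decomposition in (14), together with (9), gives
$$\lambda(iK';Z+B)\le9\sqrt{24M\varepsilon}. \tag{17}$$

*Step 5: iteration.* Insert (16) and (17) into (10):
$$\lambda(iK';Z)\le18\sqrt{24M\varepsilon}+5M\varepsilon\le100\sqrt{M\varepsilon}.$$
With (15), this proves (13). Iterating from $i=|p|$ gives $f(|p|)\le100(1+\log_2|p|)\sqrt{M\varepsilon}$.

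For either sign of $p$, Lemma 3(e) gives $\lambda(-pK;D)\le f(|p|)+\lambda(Z;D)$. By (11) and Lemma 6,
$$H[K]\le f(|p|)+11M\varepsilon=O\big(\sqrt{M\varepsilon}\,\log h\big),$$
with an absolute implied constant. Now (12) shows that $\sqrt{M\varepsilon}\,\log^2h$ is at least a positive absolute constant. ■

*Remark 2:* Theorem 4 includes $r=-1$, where one receiver observes the sum of the inputs and the other observes their difference. This channel is not degraded, yet its s.d.o.f. is strictly below $1/2$.

*Remark 3:* The rate $\frac1n[I(X_1^n;Y_1^n)-I(X_1^n;Y_2^n)]$ used in [5], [6] cannot match Theorem 3, whatever the input distributions. Suppose that it yields $\rho$ degrees of freedom. The same rounding gives
$$\rho\le H[X+D]-H[X+B].$$
Hence $H[X+B]\le1-\rho$ and $H[X],H[B]\ge\rho$. By (4),
$$\lambda(B;B)\le2H[X+B]-H[X]-H[B]\le2-4\rho.$$
Also $\rho\le\lambda(D;X+B)\le\lambda(rB;B)$. Lemma 4 then gives $\frac12-\rho\ge\rho/(84\log h)$.

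## V. Conclusion

The fully connected real Gaussian wiretap channel with a helper has $1/2$ secure degree of freedom exactly when its cross ratio is irrational. At $p/q$, the loss is $1/\max\{q,|p|/q\}$ up to logarithmic factors. It is determined up to a constant factor when either the ratio or its denominator is bounded.

Two questions remain open. We have not found the exact s.d.o.f. at any individual rational $r\ne1$. When $|r|$ and $q$ are both large, the bounds in (2) may still differ by a factor of order $\log^3h$.
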